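# Cartan connections for parabolic supergeometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Tanaka–Morimoto–Čap–Schichl theorem on canonical Cartan connections fails for supermanifolds, and we determine what replaces it. For any parabolic grading of a basic classical Lie superalgebra other than $\mathfrak{psl}(n|n)$, we normalize the Cartan connection up to an explicit finite-dimensional space of resonances. We then derive an obstruction from the Duflo–Serganova functor. For irreducible and contact geometries with nondegenerate Killing form we prove that it is the only obstruction, and list the cases where it occurs. Finally, distributions of super Hilbert–Cartan type carry a canonical $G(3)$-valued Cartan connection, whereas $G(3)$-contact supergeometries do not.

## 1. Introduction and the main results

A parabolic geometry is usually presented as a distribution, possibly with a reduction of the structure group. The theory rests on the fact that these data determine a Cartan connection. Curvature invariants, tractor calculus and BGG operators are all derived from it.

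Kruglikov, Santi and The [KST1] realized the exceptional Lie superalgebra $G(3)$ as the symmetry of two such structures on supermanifolds: a contact structure with a field of $(1|2)$-twisted cubics, and the super Hilbert–Cartan (SHC) distribution. They named the theory of Cartan connections in the super-setting as the next problem. This paper addresses that problem.

### 1.1. History: the classical theorem and the super-setting

Let $\mathfrak g$ be a graded simple Lie algebra with negative part $\mathfrak m$. Suppose that $H^1(\mathfrak m,\mathfrak g)$ vanishes in positive degrees. Then every regular $G_0$-structure has a unique Cartan connection whose curvature satisfies $\partial^*\kappa=0$ [Ta, Mo, ČSc]. The proof uses Kostant's Hodge decomposition [Ko].

For Lie superalgebras the Hodge decomposition can fail [Co]. Flat models and their Spencer cohomology have been studied in [LPS, KST1, ST, KL]. In the curved case, [KST2] constructs absolute parallelisms, which bound the symmetry dimension but are not Cartan connections. Cartan connections are known in special cases, such as the conformal superspaces of supergravity (for example [Bu]). Exceptional superdimensions appear in the formulas of projective supergeometry [LR]. We know of no general existence theorem, and of no earlier proof of non-existence when $H^1(\mathfrak m,\mathfrak g)$ vanishes in positive degrees.

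### 1.2. New results: existence and obstruction

Call a Cartan connection *canonical* if it depends functorially on the underlying structure, also in families (Definition 2.1).

Let $C^k_d$ be the space of Spencer $k$-cochains of degree $d$. The *resonance space* $R=\bigoplus_{d>0}R_d$ is the generalized kernel of the Kostant Laplacian on $\bigoplus_{d>0}C^1_d/\partial C^0_d$. For Lie algebras it is the positive part of $H^1(\mathfrak m,\mathfrak g)$. For Lie superalgebras it can be larger.

**Theorem A.** *Let $\mathfrak g\ne\mathfrak{psl}(n|n)$ be a basic classical Lie superalgebra with any parabolic grading. Every regular $G_0$-structure locally admits a natural class of Cartan connections, called prenormal, whose ambiguity in degree $d$ is exactly a section of the bundle with fibre $R_d$. If $R=0$, there is a canonical Cartan connection.*

Theorem 3.2 gives a criterion for removing the ambiguity when $R\neq0$.

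The ambiguity cannot always be removed. Let $x\in\mathfrak g_0$ be odd with $[x,x]=0$. The cohomology $\mathfrak g_x=\ker(\operatorname{ad}x)/\operatorname{im}(\operatorname{ad}x)$ is a smaller graded Lie superalgebra [DS], with its own flat geometry. We say that this *reduction has extra symmetries* if that flat geometry has an infinitesimal symmetry not induced by $\mathfrak g_x$.

A grading is *irreducible* if it has depth one. It is *contact* if $\mathfrak m$ is a Heisenberg superalgebra with even centre.

**Theorem B.** *Let $\mathfrak g$ be a simple Lie superalgebra with $\mathfrak g_{\bar1}\neq0$ and nondegenerate Killing form, endowed with an irreducible or contact grading. The following are equivalent:*

1. *there is no canonical Cartan connection;*
2. *for some odd $x\in\mathfrak g_0$ with $[x,x]=0$, possibly $x=0$, the reduction has extra symmetries;*
3. *the condition in the last column of Table 1 holds.*

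**Table 1.** Here $n$ is the superdimension of $W$ or $E$.

| Geometry | $\mathfrak g$ | $\mathfrak g_{-1}$ | No canonical connection |
|---|---|---|---|
| Grassmannian | $\mathfrak{sl}(E\oplus F)$ | $E^*\otimes F$ | $n=1$ and $F\not\cong\mathbb C^{0\vert2}$; or $n=-1$ and $F\not\cong\mathbb C^{2\vert0}$; or the same with $E,F$ exchanged |
| conformal | $\mathfrak{osp}(W\oplus\mathbb C^2)$ | $W$ | $n=1,2$ |
| Lagrangian | $\mathfrak{spo}(E\oplus E^*)$ | $S^2E^*$ | $n=1,0,-2,-3$ |
| irreducible $F(4)$ | $F(4)$ | $\mathbb C^{6\vert4}$ | always |
| Lagrangian contact | $\mathfrak{sl}(E\oplus\mathbb C^2)$ | $E\oplus E^*$ | $n=0,-1$ |
| Lie contact | $\mathfrak{osp}(W\oplus\mathbb C^4)$ | $\mathbb C^2\otimes W$ | $n=0,1$ |
| contact projective | $\mathfrak{spo}(V\oplus\mathbb C^2)$ | $V$ | always |
| mixed $G(3)$-contact | $G(3)$ | $\mathbb C^{4\vert4}$ | always |
| odd $G(3)$-contact | $G(3)$ | $\mathbb C^{0\vert7}$ | never |
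| odd $F(4)$-contact | $F(4)$ | $\mathbb C^{0\vert8}$ | never |
| mixed $F(4)$-contact | $F(4)$ | $\mathbb C^{6\vert4}$ | never |

The case $x=0$ is the classical obstruction. For $x\neq0$, the geometry inherits the defect of a smaller one, as in the dimensional reduction of Parisi and Sourlas [PS].

### 1.3. The two $G(3)$-supergeometries

For both geometries of [KST1], the group $H^1(\mathfrak m,\mathfrak g)$ vanishes in positive degrees. Classical experience therefore predicts a Cartan connection for each.

**Theorem C.** *The $G(3)$-contact supergeometries of [KST1] admit no canonical Cartan connection. Distributions of SHC type admit one, and such a distribution is flat if and only if its binary quadratic invariant vanishes identically.*

In the contact case the reduced geometry is a line, which has no preferred projective structure. In the SHC case Kostant's condition does not determine the connection, and a different normalization is needed.

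### 1.4. Structure of the paper and future directions

Section 2 sets up the algebra. Section 3 proves Theorem A, Section 4 gives the obstruction, Section 5 proves Theorem B, and Section 6 treats the SHC geometry.

Theorem B does not cover degenerate Killing forms or general gradings of higher depth. In those cases Theorem 3.2 is only a sufficient condition, and a complete list remains to be found.

We work in the complex-analytic category. The sign rule is implicit throughout.

## 2. Algebraic aspects of parabolic supergeometries

### 2.1. Structures and connections

Let $\mathfrak g=\bigoplus\mathfrak g_k$ be as in Theorem A, with grading element $\mathsf Z$. Put $\mathfrak m=\mathfrak g_{<0}$, $\mathfrak p=\mathfrak g_{\ge0}$ and $\mathfrak p_+=\mathfrak g_{>0}$. Let $G_0$ be the connected group of automorphisms generated by $\mathfrak g_0$, and let $P=G_0\ltimes\exp\mathfrak p_+$.

The invariant form identifies the cochain space $C^k(\mathfrak m,\mathfrak g)$ with the $P$-module $C^k=\Lambda^k\mathfrak p_+\otimes\mathfrak g$. The Spencer differential $\partial$ is $G_0$-equivariant. The homology differential $\partial^*$ of $\mathfrak p_+$ is $P$-equivariant. A subscript $d$ denotes the $\mathsf Z$-degree.

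A *regular $G_0$-structure* is a strongly regular distribution with symbol $\mathfrak m$, together with a reduction $\mathcal G_0$ of its graded frame bundle to $G_0$. A Cartan geometry $(\mathcal G,\omega)$ of type $(\mathfrak g,P)$ is *regular* if its curvature function $\kappa:\mathcal G\to C^2$ takes values in positive degrees. It then induces a regular $G_0$-structure with $\mathcal G_0=\mathcal G/\exp\mathfrak p_+$. All Cartan connections below are regular.

**Definition 2.1.** A *canonical Cartan connection* assigns to every regular $G_0$-structure, and to every family of them over a base supermanifold, a Cartan geometry inducing it. The assignment is functorial for isomorphisms, and commutes with restriction to open subsets and with base change.

Any construction by local formulas or invariant normalization conditions has these properties. Using the bases $\mathbb C^{0|1}$ and $\mathbb C^{0|2}$, one sees that odd and even infinitesimal symmetries of a structure lift to symmetries of its canonical connection.

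An equivariant function $s$ from $\mathcal G$ to a $P$-module $U$ has *order $\ge d$* if its values lie in $U_{\ge d}$. Its component $s_d$ is then a section of the bundle associated to $\mathcal G_0$ with fibre $U_d$. Write $D_X=\omega^{-1}(X)$, and let $Y_j$, $Z^j$ be dual bases of $\mathfrak m$, $\mathfrak p_+$.

We use four standard facts. Their proofs in [ČSl, §§1.5, 3.1] are local computations with the structure equation, and hold with the sign rule.

- **(F1)** Every regular structure is locally induced by a Cartan connection. Any two such connections can locally be placed on the same bundle, where they differ by a function $\psi:\mathcal G\to C^1$ of order $\ge1$.
- **(F2)** Adding $\psi$ of order $\ge d\ge1$ changes $\kappa$ by a function of order $\ge d$ with component $\partial\psi_d$. Locally $\psi_d$ can be prescribed freely.
- **(F3)** The automorphisms of $\mathcal G$ over $\mathcal G_0$ have the form $\exp\xi$ with $\xi:\mathcal G\to\mathfrak p_+$. If $\xi$ has order $\ge d$, the resulting change $\psi$ of $\omega$ has order $\geq d$ and $\psi_d=\pm\partial\xi_d$. Since $\partial$ is injective on $\mathfrak p_+$, only the identity preserves $\omega$.
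- **(F4)** The Bianchi identity expresses $\partial\kappa$ as $\pm\sum_j Z^j\wedge D_{Y_j}\kappa$ plus a term quadratic in $\kappa$. In particular, the lowest nonzero component of $\kappa$ is a cocycle.

### 2.2. The Kostant Laplacian and resonances

Write the Casimir element of $\mathfrak g$ as $\Omega_0+2\sum Z^jY_j$, with $\Omega_0$ central in $U(\mathfrak g_0)$. Let $\theta$ be the highest root, and put
$$\square=\Omega_0-(\theta,\theta+2\rho).$$
On a $\mathfrak g_0$-module generated by a vector of lowest weight $\lambda$, this element acts by
$$(\lambda,\lambda-2\rho)-(\theta,\theta+2\rho).\tag{2.1}$$
Kostant's identity [Ko], proved for basic classical Lie superalgebras in [Co], says that $\partial\partial^*+\partial^*\partial$ is a nonzero multiple of $\square$ on $C^k$. With trivial coefficients the same holds with $\Omega_0$ in place of $\square$.

Every finite-dimensional $G_0$-module splits as $U=U^{\rm res}\oplus U^{\rm nr}$. Here $\square$ is nilpotent on the *resonant* part $U^{\rm res}$ and invertible on $U^{\rm nr}$. Kostant's identity gives
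$$(C^k)^{\rm nr}=\partial(C^{k-1})^{\rm nr}\oplus\partial^*(C^{k+1})^{\rm nr},\tag{2.2}$$
and $\partial^*\partial$ is invertible on the second summand. By definition, $R_d=(C^1_d/\partial C^0_d)^{\rm res}$ for $d>0$.

### 2.3. The curved Casimir operator

Čap and Souček [ČSo] introduced a curved version of $\square$. We use it to extend the splitting above to sections.

**Lemma 2.2.** *Let $U$ be a finite-dimensional $P$-module and $\omega$ a Cartan connection. Every equivariant function $s:\mathcal G\to U$ has a natural decomposition $s=s^{\rm res}+s^{\rm nr}$ with the following properties.*

1. *If $s$ has order $\ge d$, so do both summands, and their components of degree $d$ are $(s_d)^{\rm res}$ and $(s_d)^{\rm nr}$.*
2. *If $\omega$ is changed by $\psi$ of order $\ge d\ge1$, the two projections change by operators that raise the order by at least $d$.*

*Proof.* Let $X_i$, $X^i$ be dual bases of $\mathfrak g$. The operator $\sum D_{X^i}D_{X_i}$ preserves equivariant functions, because the Casimir tensor is $P$-invariant. For $X\in\mathfrak p$ we have $D_Xs=-X\cdot s$ and $[D_X,D_Y]=D_{[X,Y]}$. After subtracting the constant $(\theta,\theta+2\rho)$, the operator therefore becomes
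$$\square^\omega s=\square\cdot s-2\sum_jZ^j\cdot D_{Y_j}s.$$
The sum raises the order. So $\square^\omega$ acts as $\square$ on each graded piece, and is annihilated by a polynomial depending only on $U$.

Define the two projections as the Fitting projections of $\square^\omega$ for the eigenvalue $0$. They are fixed polynomials in $\square^\omega$, and (1) follows.

For (2), let $Y_j\in\mathfrak g_{-k}$. The change of $\omega$ replaces $D_{Y_j}$ by $D_{Y_j+Y'}$, where $Y'$ takes values in $\mathfrak g_{\ge d-k}$. The $\mathfrak p$-part of $Y'$ acts algebraically, so its contribution to $Z^j\cdot D_{Y'}$ raises the order by at least $d$. An $\mathfrak m$-part occurs only if $k>d$, and then $Z^j$ alone raises the order by $k$. ∎

## 3. Construction of canonical Cartan connections

### 3.1. Prenormal connections

Call $\omega$ *prenormal* if $(\partial^*\kappa)^{\rm nr}=0$, where $\partial^*\kappa$ is regarded as a function with values in the $P$-module $\partial^*C^2$. This condition is invariant under isomorphisms.

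**Theorem 3.1.**

1. *Every regular $G_0$-structure locally admits a prenormal Cartan connection.*
2. *If two prenormal connections differ by $\psi$ of order $\ge d\geq1$, the class of $\psi_d$ modulo $\partial C^0_d$ lies in $R_d$. For a given prenormal connection, every local section of $R_d$ arises in this way.*
3. *The lowest nonzero component of the curvature of a prenormal connection is a resonant cocycle.*

*Proof.* Suppose that $(\partial^*\kappa)^{\rm nr}$ has order $\ge d$. Its component $a$ of degree $d$ takes values in $\partial^*(C^2_d)^{\rm nr}$. Add to $\omega$ a term $\psi$ of order $\ge d$. Since $\kappa$ has order $\ge1$, (F2) and Lemma 2.2 show that the order remains $\ge d$ and that $a$ becomes
$$a+\partial^*\partial(\psi_d)^{\rm nr}.\tag{3.1}$$
By (2.2) we can choose $\psi_d$ to make this zero. Starting from (F1), induction on $d$ proves (1). It also shows that only changes of order $\ge d$ are needed once $(\partial^*\kappa)^{\rm nr}$ has order $\ge d$.

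If both connections are prenormal, (3.1) gives $\partial^*\partial(\psi_d)^{\rm nr}=0$. Then $(\psi_d)^{\rm nr}\in\partial C^0_d$ by (2.2). Conversely, adding $\psi$ with resonant $\psi_d$ disturbs prenormality only in degrees above $d$, where it can be restored. This proves (2).

The lowest component $\kappa_d$ is a cocycle by (F4). Its non-resonant part is killed by both $\partial$ and $\partial^*$, hence vanishes. This proves (3). ∎

### 3.2. Removing the resonances

**Theorem 3.2.** *Let $\mathcal N\subset C^2_{>0}$ be a $P$-submodule in which the curvature of every prenormal connection takes values. Let $\Phi:\mathcal N\to U$ be a $P$-map to a finite-dimensional module in positive degrees. Suppose that*
$$\Phi\partial:R_d\longrightarrow U_d^{\rm res}$$
*is bijective for every $d>0$. Then the conditions*
$$(\partial^*\kappa)^{\rm nr}=0,\qquad(\Phi\kappa)^{\rm res}=0\tag{3.2}$$
*define a canonical Cartan connection. They give an equivalence between the category of regular $G_0$-structures and that of regular Cartan geometries satisfying (3.2).*

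*If $\kappa\neq0$, its lowest nonzero component has nonzero class in $H^2(\mathfrak m,\mathfrak g)$.*

*Proof.* Let $\omega$ be prenormal, and let $(\Phi\kappa)^{\rm res}$ have order $\ge d$ with component $b\in U_d^{\rm res}$. By Theorem 3.1(2), we may change $\omega$ within the prenormal connections by any section $r$ of $R_d$. By (F2) and Lemma 2.2, this replaces $b$ by $b+\Phi\partial r$. Exactly one $r$ makes this zero, so induction gives local existence.

Suppose that two solutions of (3.2) differ by $\psi$ of order $\ge d$. The same computation shows that $\psi_d\in\partial C^0_d$. By (F3), a gauge transformation makes the difference of order $\ge d+1$. So the two solutions are isomorphic over $\mathcal G_0$, and by (F3) the isomorphism is unique.

The local solutions therefore glue, and isomorphisms of structures lift uniquely. Every step works relative to a base and commutes with base change.

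Finally, suppose that the lowest component $\kappa_d$ is exact. It is resonant, so $\kappa_d=\partial r$ with $r\in R_d$. Then $\Phi\partial r=0$ by (3.2), so $r=0$ and $\kappa_d=0$. ∎

If $R=0$, take $\mathcal N=C^2_{>0}$ and $U=0$. Together with Theorem 3.1, this proves Theorem A. We need one further special case.

**Corollary 3.3.** *Suppose that $R=R_2$. Let $F:C^2_2\to U_2$ be a $G_0$-map such that $F\partial:R_2\to U_2$ is bijective and $F\big(\mathfrak g_1\cdot(C^2_1)^{\rm res}\big)=0$. Then there is a canonical Cartan connection.*

*Proof.* By Theorem 3.1(3), we may take $\mathcal N=(C^2_1)^{\rm res}\oplus C^2_{\ge2}$. Extend $F$ by zero to the other degrees, and let $\mathfrak p_+$ act trivially on $U_2$. The second hypothesis says that the extension is a $P$-map. ∎

## 4. An obstruction from the Duflo–Serganova functor

In this section the grading is irreducible or contact. Let $\mathcal O=S(\mathfrak m^*)$ be the algebra of polynomial functions on $\exp\mathfrak m$, and let $\mathfrak d\supset\mathfrak g_0$ be the algebra of derivations of $\mathfrak m$ of degree zero.

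Let $\mathfrak a$ be the algebra of polynomial vector fields preserving the flat distribution. In the irreducible case $\mathfrak a=\mathcal O\otimes\mathfrak m$. In the contact case $\mathfrak a\cong\mathcal O\otimes\mathfrak g_{-2}$, by means of generating functions.

A field $X\in\mathfrak a$ moves the flat graded frame by an element $\delta X\in\mathcal O\otimes\mathfrak d$. It preserves the flat $G_0$-structure exactly when $\delta X\in\mathcal O\otimes\mathfrak g_0$.

Fix an odd $x\in\mathfrak g_0$ with $[x,x]=0$. The functor $U\mapsto U_x=\ker x/\operatorname{im}x$ is symmetric monoidal [DS]. The objects $\mathcal O,\mathfrak d,\mathfrak a,\delta$ are built from the bracket of $\mathfrak m$ by tensor operations, so the functor sends them to the corresponding objects for $\mathfrak m_x$. If $\mathfrak m_x=\mathfrak g_{-2}$, then $\mathfrak a_x$ consists of all polynomial vector fields on a line.

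Let $\bar{\mathfrak g}_0$ be the image of $(\mathfrak g_0)_x$ in $\mathfrak d_x$. An *extra symmetry* is a homogeneous $\bar X\in\mathfrak a_x$ with $\delta_x\bar X\in\mathcal O_x\otimes\bar{\mathfrak g}_0$ which is not induced by an element of $\mathfrak g_x$.

**Theorem 4.1.** *If an extra symmetry exists for some $x$, there is no canonical Cartan connection.*

*Proof.* Suppose that there is one.

*Step 1: on the flat structure it is the Maurer–Cartan form $\omega_0$.* The grading field lifts to a symmetry of the canonical connection. Over the origin the lift is vertical, and is given by an element of $\mathsf Z+\mathfrak p_+$. This element annihilates the value of $\kappa$ and is invertible on $C^2_{>0}$. So $\kappa$ vanishes over the origin, and by invariance under $\mathfrak m$ it vanishes identically.

The connection therefore develops onto a neighbourhood of the base point of the homogeneous model. The developing map is an isomorphism of $G_0$-structures. By functoriality, the canonical connection on that neighbourhood is $\omega_0$.

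*Step 2: a deformation with an odd symmetry.* Lift $\bar X$ to a homogeneous $X\in\mathfrak a$ with $[x,X]=0$. The class of $\delta X$ comes from $(\mathcal O\otimes\mathfrak g_0)_x$. Hence
$$\delta X=\alpha+x\cdot\beta,\qquad\alpha\in\mathcal O\otimes\mathfrak g_0,\quad\beta\in\mathcal O\otimes\mathfrak d.$$
Let $\varepsilon$ be an odd parameter, or a product of two odd parameters, according to the parity of $\beta$. Keep the flat distribution, and multiply the flat graded frame by $1\pm\varepsilon\beta$. This defines a family of regular $G_0$-structures.

The odd vector field $Q=x+\varepsilon X$ moves the new frame by $x+\varepsilon(\delta X\mp x\cdot\beta)$, up to the sign rule. For the appropriate choice of sign this takes values in $\mathfrak g_0$. So $Q$ is a symmetry of the family.

*Step 3: linearization.* Let $\Omega^k=\mathcal O\otimes C^k$ be the polynomial $\mathfrak g$-valued forms on $\exp\mathfrak m$, with the flat twisted differential $d$. The kernel of $d$ on $\Omega^0$ is $\mathfrak g$. The projection $\Omega^0\to\mathcal O\otimes\mathfrak m$ sends a section to its underlying vector field.

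By Step 1 and base change, the canonical connection of the family is locally $\omega_0+\varepsilon\eta$. It is preserved by a lift of $Q$. The $\varepsilon$-term of this lift is a $\mathfrak g$-valued function $\xi$ projecting to $X$. Since the Lie derivative of $\omega_0$ along $\xi$ is $d\xi$, invariance gives
$$d\xi=\pm\,x\cdot\eta.\tag{4.1}$$
Both $d$ and $x$ commute with $\mathsf Z$. Taking the Taylor components of the degree of $X$, we may assume that $\xi\in\Omega^0$ and $\eta\in\Omega^1$.

*Step 4: reduction.* By (4.1), $d(x\cdot\xi)=0$. So $x\cdot\xi$ comes from an element of $\mathfrak g$. Its vector field is $[x,X]=0$, and $\mathfrak g$ acts effectively, so $x\cdot\xi=0$.

Thus $\xi$ has a class in $(\Omega^0)_x=\mathcal O_x\otimes\mathfrak g_x$. By (4.1), this class is closed for the twisted differential of the pair $(\mathfrak m_x,\mathfrak g_x)$. It therefore comes from an element of $\mathfrak g_x$. It also projects to $\bar X$, which contradicts the choice of $\bar X$. ∎

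## 5. Irreducible and contact supergeometries

The simple Lie superalgebras in Theorem B are $\mathfrak{sl}(m|k)$ with $m\ne k$, $\mathfrak{osp}(m|2k)$ with $m\neq2k+2$, $F(4)$ and $G(3)$. Their irreducible and contact gradings are those of Table 1 [Ka, KW].

In the Grassmannian case put $p=\operatorname{sdim}E$ and $q=\operatorname{sdim}F$. Nondegeneracy of the Killing form excludes:

- $p+q=0$ in the Grassmannian case;
- $n=0$ in the conformal case;
- $n=-1$ in the Lagrangian case;
- $n=-2$ in the Lagrangian contact and Lie contact cases.

Theorem 4.1 gives (2)⇒(1) in Theorem B. We prove (3)⇒(2), and then construct a canonical connection whenever (3) fails.

### 5.1. The obstructed cases

A square-zero $x\in\mathfrak{gl}(E)$ can remove any number of copies of $\mathbb C^{1|1}$ from $E$. Likewise, $x\in\mathfrak{osp}(W)$ can remove any number of copies of $\mathbb C^{2|2}$ from $W$.

For $G(3)$ and $F(4)$, an isotropic root vector $x$ gives $\mathfrak g_x=\mathfrak{sl}(2)$ and $\mathfrak{sl}(3)$ respectively. The roots of $\mathfrak g_x$ are the even roots orthogonal to the root of $x$ [DS].

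In the notation of [KST1], the mixed contact grading of $G(3)$ contains the root $\epsilon_1-\delta$ in degree $0$. The orthogonal even roots $\pm(\epsilon_2-\epsilon_3)$ have degree $\pm2$.

The irreducible grading of $F(4)$ is given by $\epsilon_1,\delta\mapsto1$ and $\epsilon_2,\epsilon_3\mapsto0$. The root $\frac12(\epsilon_1+\epsilon_2+\epsilon_3-\delta)$ has degree $0$, and the orthogonal even roots are the $\epsilon_i-\epsilon_j$.

We obtain the following reductions.

| Case | Reduction | $\dim\mathfrak m_x$ |
|---|---|---|
| Grassmannian, $p=\pm1$ | $E_x$ a line, $F_x=F$ | $\dim(E_x^*\otimes F)$ |
| conformal, $n=1,2$ | $W_x=\mathbb C^n$ | $(n\vert0)$ |
| Lagrangian, $n=1,0,-2,-3$ | $\dim E_x=(1\vert0),(1\vert1),(0\vert2),(0\vert3)$ | $(1\vert0),(1\vert1),(1\vert0),(3\vert0)$ |
| irreducible $F(4)$ | $\mathfrak g_x=\mathfrak{sl}(3)$ | $(2\vert0)$ |
| Lagrangian contact, $n=0,-1$ | $E_x=0,\ \mathbb C^{0\vert1}$ | $(1\vert0),(1\vert2)$ |
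| Lie contact, $n=0,1$ | $W_x=0,\ \mathbb C$ | $(1\vert0),(3\vert0)$ |
| contact projective | $x=0$ | $\dim\mathfrak m$ |
| mixed $G(3)$-contact | $\mathfrak g_x=\mathfrak{sl}(2)$ | $(1\vert0)$ |

In the conformal case with $n=2$ we have $\bar{\mathfrak g}_0=\mathfrak{co}(2)$, whose symmetry algebra is infinite-dimensional. In all other cases $\bar{\mathfrak g}_0=\mathfrak d_x$, so every element of $\mathfrak a_x$ is a symmetry.

The algebra $\mathfrak a_x$ is infinite-dimensional, except in the Grassmannian case with $\mathfrak m_x=\mathbb C^{0|r}$. There $r=1$ is excluded by $p+q\neq0$, and $r=2$ is the exception in Table 1. For $r\ge3$ we have $\dim\mathfrak a_x=r2^r>(r+1)^2-1=\dim\mathfrak g_x$.

This proves (3)⇒(2). It also proves the first assertion of Theorem C, where one may take for $X$ the contact field with generating function $t^3$, with $t$ the coordinate on $\mathfrak g_{-2}$.

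### 5.2. Resonances in the classical series

First let $E,F,W$ be purely even of large dimension. Write $\operatorname{ct}(\mu)$ for the sum of the contents of a Young diagram $\mu$. On trace-free tensors of type $\mu$, or of mixed type $(\mu^+,\mu^-)$, the Casimir operators are
$$c_W=(n-1)|\mu|+2\operatorname{ct}\mu,\qquad c_E=n(|\mu^+|+|\mu^-|)+2\operatorname{ct}\mu^++2\operatorname{ct}\mu^-.$$
In degree $d$, formula (2.1) becomes:

- Grassmannian: $\square=c_E+c_F-(d+2)(p+q)$.
- Conformal: $\square=c_W+d^2-(d+2)n$.
- Lagrangian: $\square=c_E-2(d+2)(n+1)$.
- Lagrangian contact, in bidegree $(a,b)$ with $a+b=d$: $\square=c_E+a^2+b^2-d(n+1)-2(n+2)$.
- Lie contact, for the $GL(2)$-weight $a\le b$ with $a+b=d$: $\square=c_W+a^2+b^2-(n+2)a-nb-2(n+2)$.

Decomposing $\mathfrak p_+\otimes\mathfrak g$ gives the following eigenvalues on $C^1_d$.

| | $d=1$ | $d=2$ | $d=3$ | $d=4$ |
|---|---|---|---|---|
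| Grassmannian | $\pm2-2p,\ \pm2-2q,\ -2(p+q)$ | $\pm4-2(p+q),\ -2(p+q)$ | | |
| conformal | $-2,\ -8,\ -2n$ | $4-2n,\ -2n,\ 4-4n$ | | |
| Lagrangian | $-2n,\ -2n-6,\ -4n-4,\ -4n-8$ | $4-4n,\ -4n-4,\ -4n-8$ | | |
| Lagrangian contact | $-2,\ -6,\ -2n-4$ | $-2n,\ -2n-4,\ -4n-4$ | $-4n-2$ | $-6n$ |
| Lie contact | $-6,\ -12,\ -2n-4,\ 2-2n$ | $-2n,\ -4n,\ -2n-4,\ -4n-4,\ -2n-8$ | $-4n-2$ | $-6n$ |

These lists remain valid for super vector spaces. On each tensor summand, $\square$ is an element of a Brauer or walled Brauer algebra, with coefficients polynomial in the superdimensions. The product of the operators $\square-e$, over the eigenvalues $e$ of that summand, vanishes in all large even dimensions. It therefore vanishes identically.

Comparing with Table 1, we see that $R=0$ whenever (3) fails, with three possible exceptions.

**(a) Grassmannian, $p=1$ and $F=\mathbb C^{0|2}$** (and the symmetric cases). The eigenvalue $2-2p$ can occur only on $E\otimes S^2F^*\otimes F$. Here $S^2F^*$ is a line, and the trace identifies this module with $E\otimes F^*$. On it $\square=-2(p+q)\neq0$. So $R=0$ in this case too.

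**(b) Grassmannian, $p+q=\pm2$ and $p,q\neq\pm1$.** Here $R=R_2$ is $S^2E\otimes S^2F^*$ or $\Lambda^2E\otimes\Lambda^2F^*$, respectively. For $\psi\in\mathfrak g_1\otimes\mathfrak g_1$, the $\mathfrak{gl}(E)$-component of $\partial\psi$ is
$$\psi^{AB}_{A'D'}\,\delta^D_C-\psi^{DB}_{D'A'}\,\delta^A_C .$$
Let $F_0$ be the contraction of $C$ with $D$ in the $\mathfrak{gl}(E)$-component, followed by the projection to $R_2$. Then $F_0\partial=p\mp1\neq0$ on $R_2$.

Every trace of a tensor in $C^2_1$ lies in a module on which $\square$ has eigenvalues from the column $d=1$, and these are nonzero. So every $T\in(C^2_1)^{\rm res}$ is trace-free. For $\Upsilon\in\mathfrak g_1$, the tensor $F_0(\Upsilon\cdot T)$ involves a trace of $T$, and so vanishes. Corollary 3.3 applies.

**(c) Lie contact, $n=-1$ or $n=-4$.** Again $R=R_2$. For $\kappa\in C^2_2$, consider its restriction $\Lambda^2\mathfrak g_{-1}\to\mathfrak g_0=\mathfrak{gl}(2)\oplus\mathfrak{osp}(W)$.

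Let $F_1\kappa\in\mathfrak g_0$ be the trace of this restriction with respect to the symplectic form. Let $F_2\kappa\in\Lambda^2W$ be obtained from its component in $S^2\mathbb C^2\otimes\Lambda^2W\otimes\mathfrak{sl}(2)$ by contracting $S^2\mathbb C^2$ with $\mathfrak{sl}(2)$.

For $A\in\mathfrak g_2\otimes\mathfrak g_0$ we have $\partial A(X,Y)=-A([X,Y])$ on $\mathfrak g_{-1}$. So $F_1\partial A$ is a nonzero multiple of $\operatorname{sdim}(\mathfrak g_{-1})A=2nA$.

If $n=-1$, the resonant part of $C^1_2$ consists of the invariant lines in $\mathfrak g_1\otimes\mathfrak g_1$ and in $\mathfrak g_2\otimes\mathfrak g_0$. Modulo $\partial\mathfrak g_2$ it is spanned by $\mathfrak g_2\otimes\mathsf Z$. Take for $F$ the $\mathsf Z$-component of $F_1$.

If $n=-4$, then $R_2$ consists of two copies of $\Lambda^2W$. One is $\mathfrak g_2\otimes\mathfrak{osp}(W)$, and it is killed by $F_2\partial$. The other consists of the maps
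$$B(e\otimes v)=\epsilon(e,\cdot)\otimes b(v,\cdot),\qquad b\in\Lambda^2W,$$
where $\epsilon$ is the area form on $\mathbb C^2$. The $\mathfrak{gl}(2)$-component of $\partial B(e\otimes v,e\otimes w)$ is $\pm2b(v,w)\,e\otimes\epsilon(e,\cdot)$. So $F_2\partial B$ is a nonzero multiple of $b$. Take for $F$ the pair formed by $F_2$ and the $\mathfrak{osp}(W)$-component of $F_1$.

In both cases $F\partial$ is bijective. It remains to check that $F(\Upsilon\cdot T)=0$ for $\Upsilon\in\mathfrak g_1$ and $T\in(C^2_1)^{\rm res}$.

As in (b), $T$ lies in $\Lambda^2\mathfrak g_1\otimes\mathfrak g_{-1}$ and is trace-free in its three $W$-indices. For $n=-1$, any full contraction of $\Upsilon\otimes T$ involves a trace of $T$, so it vanishes.

For $n=-4$, the part of $T$ of $SL(2)$-type $S^3\mathbb C^2$ cannot contribute to an $SL(2)$-invariant. On trace-free tensors of type $\mathbb C^2$, the operator $\square$ equals $0,-6,-12$ on the symmetric, mixed and skew parts in $W$. So this part of $T$ is totally symmetric in $W$, and its contraction with $\Upsilon$ has no component in $\Lambda^2W$. Corollary 3.3 applies.

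### 5.3. The exceptional contact gradings

Normalize the form by $(\theta,\theta)=2$, and put $h=1+(\rho,\theta)$. Let $c$ be the Casimir operator of the centralizer $\mathfrak g^\natural\subset\mathfrak g_0$ of $\mathfrak g_{\pm2}$. Formula (2.1) reads
$$\square=c+\tfrac12(d+2)(d-2h).$$
Put $V=\mathfrak g_1$. As $\mathfrak g^\natural$-modules, the spaces $C^1_1,\dots,C^1_4$ are sums of copies of the following:

- $d=1$: $V\otimes\mathfrak g^\natural$ and $V$;
- $d=2$: $V\otimes V$, $\mathfrak g^\natural$ and $\mathbb C$;
- $d=3$: $V$;
- $d=4$: $\mathbb C$.

*Odd $G(3)$-contact.* Here $h=-\frac32$, and the second term of $\square$ takes the values $6,10,15,21$. The $G_2$-modules of dimensions $1,7,14,27,64$ have $-c=0,3,6,7,\frac{21}2$. Degree $1$ contains only $7,27,64$, and degree $2$ only $1,7,14,27$. So $R=0$.

*Odd $F(4)$-contact.* Here $h=-2$, and the second term takes the values $\frac{15}2,12,\frac{35}2,24$. In odd degrees only the $\mathfrak{so}(7)$-modules $8,48,112$ occur, with $-c=\frac72,\frac{49}6,\frac{23}2$. In even degrees only $1,7,21,35$ occur, with $-c=0,4,\frac{20}3,8$. So $R=0$.

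*Mixed $F(4)$-contact.* Here $h=3$ and $\mathfrak g^\natural=D(2,1;2)$. The second term takes the values $-\frac{15}2,-8,-\frac{15}2,-6$. Write weights as $(i,j,k)$, with squared length $\frac12i^2+\frac14j^2-\frac34k^2$.

The roots of $\mathfrak g^\natural$ are $(\pm2,0,0)$, $(0,\pm2,0)$, $(0,0,\pm2)$ and $(\pm1,\pm1,\pm1)$. The weights of $V$ are $(\pm1,\pm2,0)$, $(\pm1,0,0)$ and $(0,\pm1,\pm1)$. Take the Borel subalgebra with Weyl vector $(-1,1,1)$, which is isotropic. Then $V$ has highest weight $(1,2,0)$.

For any finite-dimensional module $M$, the product $V\otimes M$ is filtered by highest weight modules. So the eigenvalues of $c$ on it are among the squared lengths of $(0,3,1)+\mu$, with $\mu$ a weight of $M$. For $M=\mathbb C$, $V$ or $\mathfrak g^\natural$, these are at most $6$. On $\mathfrak g^\natural$ and $\mathbb C$ we have $c=0$. Hence $\square$ has only negative eigenvalues on $C^1_{>0}$, and $R=0$.

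This completes the proof of Theorem B. ∎

## 6. The super Hilbert–Cartan geometry

### 6.1. Resonances

Let $\mathfrak g=G(3)$ carry the SHC grading. We use the simple roots $\alpha_1=\epsilon_2-\epsilon_1$, $\alpha_2=\epsilon_1-\delta$, $\alpha_3=\delta$ of [KST1]. The degree of a root is its coefficient of $\alpha_2$, and $\mathfrak g_0=\mathfrak{gl}(2)\oplus\mathfrak{osp}(1|2)$.

We use two results of [KST1]:

- $\mathfrak g_0$ is the full algebra of graded derivations of $\mathfrak m$;
- in positive degrees $H^2(\mathfrak m,\mathfrak g)$ is concentrated in degree $2$, where it equals $S^2\mathbb C^2$.

By the first result, a regular $G_0$-structure is locally just a distribution of SHC type. The construction below is invariant under all graded automorphisms, so it applies to these distributions globally.

Finite-dimensional $G_0$-modules are semisimple. Let $V_b$ be the simple $\mathfrak{osp}(1|2)$-module of dimension $2b+1$, and write $(a,b)=S^a\mathbb C^2\boxtimes V_b$. We have $V_b\otimes V_c=\bigoplus_{|b-c|\le k\le b+c}V_k$, and
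$$\mathfrak g_0=(2,0)+(0,0)+(0,2),\quad\mathfrak g_{\pm1}=(1,1),\quad\mathfrak g_{\pm2}=(0,1),\quad\mathfrak g_{\pm3}=(1,0).$$

The module $(a,b)$ in degree $d$ has lowest weight $-\frac d2\epsilon_3-\frac a2\alpha_1-b\delta$, and $\rho=\frac12(-\epsilon_3+\alpha_1+\delta)$. The vectors $\epsilon_3,\alpha_1,\delta$ are orthogonal, with squares $-2,-6,2$. So (2.1) gives
$$\square=-\tfrac12\big[(d-1)^2+3(a+1)^2-(2b+1)^2-27\big].$$

All modules considered below have $a\le4$ and $a\equiv d\pmod2$. For $1\le d\le6$, the resonant types $(a,b)_d$ are then
$$(2,0)_2,\quad(4,3)_2,\quad(3,2)_3,\quad(2,1)_4,\quad(1,0)_5,\quad(0,0)_6,\quad(2,2)_6.\tag{6.1}$$
None of them occurs in $\mathfrak p_+$. Inspecting $\mathfrak p_+\otimes\mathfrak g$, we find that $R$ has four simple summands:
$$A_2=(2,0)\subset\mathfrak g_1\otimes\mathfrak g_1,\qquad A_4=(2,1)\subset\mathfrak g_1\otimes\mathfrak g_3,$$
$$B_4=(2,1)\subset\mathfrak g_3\otimes\mathfrak g_1,\qquad B_6=(0,0)\subset\mathfrak g_3\otimes\mathfrak g_3.$$
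In particular, adding a section of $B_6$ to a connection leaves $\partial^*\kappa$ unchanged. So Kostant's condition cannot determine the connection.

### 6.2. The curvature of prenormal connections

Let $\mathcal N\subset C^2$ be the sum of:

- the components of type $(2,0)$ in degree $2$;
- the components of type other than $(3,2)$ in degree $3$;
- all components of degree $\ge4$.

This is a $P$-submodule, because $\mathfrak g_1\otimes(2,0)=(3,1)+(1,1)$.

**Lemma 6.1.** *The curvature of a prenormal connection takes values in $\mathcal N$.*

*Proof.* By Theorem 3.1(3) and (6.1), $\kappa_1=0$ and $\kappa_2$ is resonant. In $C^2$, the value $a=4$ requires the factor $\mathfrak{sl}(2)\subset\mathfrak g_0$, and this forces $b\le2$. So the type $(4,3)$ does not occur, and $\kappa_2$ has type $(2,0)$.

The quadratic term in (F4) starts in degree $4$. Hence $\partial\kappa_3$ takes values in the image of $\mathfrak g_1\otimes(2,0)$. The $(3,2)$-component of $\kappa_3$ is therefore a cocycle. It is exact, since $H^2(\mathfrak m,\mathfrak g)$ vanishes in degree $3$. It is zero, since $C^1_3$ does not contain the type $(3,2)$. ∎

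### 6.3. The normalization

The module $\Lambda^2\mathfrak g_1$ contains a unique summand $T$ of type $(2,2)$. Its lowest weight vector is the square of the odd root vector $e_{\alpha_2}$. Let $\mathfrak p_+$ act trivially on $T$.

There are two $P$-maps
$$\Phi_1:\Lambda^2\mathfrak p_+\otimes\mathfrak g\to(\mathfrak g_2\oplus\mathfrak g_3)\otimes\mathfrak g,\qquad\Phi_2:\Lambda^2\mathfrak p_+\otimes\mathfrak g\to T\otimes\mathfrak g.$$
The first is the bracket of the two $\mathfrak p_+$-factors. The second is the projection through $\Lambda^2(\mathfrak p_+/[\mathfrak p_+,\mathfrak p_+])$. They are modelled on the conventional and pure spinor constraints of superspace supergravity.

Let $U$ be the submodule of the sum of the two targets cut out by the same three conditions as $\mathcal N$. Put $\Phi=(\Phi_1,\Phi_2):\mathcal N\to U$.

**Proposition 6.2.** *The map $\Phi\partial:R\to U^{\rm res}$ is bijective.*

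*Proof.* By (6.1), $U^{\rm res}$ has four simple summands. The target of $\Phi_1$ contributes $B_4$ and $B_6$. The target of $\Phi_2$ contributes one copy of $(2,0)$ in $T\otimes\mathfrak g_0$ and one copy of $(2,1)$ in $T\otimes\mathfrak g_2$.

Let $\psi\in\mathfrak g_3\otimes\mathfrak g$. It vanishes on $\mathfrak g_{-1}\oplus\mathfrak g_{-2}$, so $\Phi_2\partial\psi=0$. Since $\mathfrak g_3$ is central in $\mathfrak p_+$, the terms $[X,\psi(Y)]$ of $\partial\psi$ are killed by $\Phi_1$.

So $\Phi_1\partial$ acts on the factor $\mathfrak g_3$ as the Kostant Laplacian with trivial coefficients. This is a nonzero multiple of $\Omega_0|_{\mathfrak g_3}=-\frac12(4+12-1-3)=-6$. Hence $\Phi_1\partial$ is bijective on $B_4$ and on $B_6$.

It remains to show that $\Phi_2\partial$ is nonzero on $A_2$ and on $A_4$. Let $f=e_{-\alpha_2}$. Since $[f,f]=0$,
$$\partial\psi(f,f)=\pm2[f,\psi(f)],$$
and this value depends only on $\Phi_2\partial\psi$.

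For the lowest weight vector of $A_2$, the element $\psi(f)$ is a nonzero multiple of $e_{\alpha_2+2\alpha_3}$. This is because the invariant tensor in $V_1\otimes V_1$ is nondegenerate. For the lowest weight vector of $A_4$, it is a nonzero multiple of $e_{\alpha_1+3\alpha_2+3\alpha_3}$.

Both brackets with $f$ are nonzero, because $2\alpha_3$ and $\alpha_1+2\alpha_2+3\alpha_3$ are roots. So $\Phi\partial$ is triangular with nonzero diagonal entries. ∎

Theorem 3.2 now gives a canonical Cartan connection for distributions of SHC type.

The class of $\kappa_2$ is a section of the bundle with fibre $H^2(\mathfrak m,\mathfrak g)_2=S^2\mathbb C^2$. This is the binary quadratic invariant. If it vanishes identically, no component of $\kappa$ can have a nonzero class in $H^2(\mathfrak m,\mathfrak g)$. Then $\kappa=0$ by the last assertion of Theorem 3.2, and the distribution is flat.

Conversely, the Maurer–Cartan form satisfies (3.2), so the invariant vanishes for the flat distribution. This completes the proof of Theorem C. ∎
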